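\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Result}
\newtheorem*{maintechnicaltheorem}{Main Technical Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fotwo}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\class}[1]{\textnormal{\textsc{#1}}}

\title{Order-Invariance of Two-Variable Logic\\ Has a Short Decidability Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Zeume and Harwath that one can decide
whether a two-variable sentence is order-invariant on finite structures. It
yields the optimal \class{coNExpTime} bound and uses neither a normal form nor
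any earlier result on two-variable logic. By a known observation, it suffices to
compare two orders that differ by one swap. A counting argument then finds, in
every large counterexample, three elements of which the middle one can be
deleted.
\end{abstract}

\section{Introduction}\label{section:introduction}

A sentence is \emph{order-invariant} if it may refer to a linear order, but its
truth in a finite structure never depends on the choice of that order. For
first-order logic no algorithm recognizes such sentences \cite{Libkin04}. Zeume
and Harwath \cite{ZeumeH16} showed that there is one for the two-variable
fragment $\fotwo$, with a non-deterministic doubly exponential time bound. In
this article we give an elementary proof of their theorem, with the optimal
bound.

\begin{maintheorem}
  Whether an $\fotwo$-sentence is order-invariant can be decided in
  \class{coNExpTime}.
\end{maintheorem}

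The starting point, taken from \cite{ZeumeH16}, is that the counterexamples to
the invariance of $\varphi$ are the finite models of
$\varphi(<_1)\wedge\neg\varphi(<_2)$ in which $<_1$ and $<_2$ are linear orders.
Bednarczyk, Kojelis and Szyma\'nski \cite{BednarczykKS26} noticed that the two
orders may be assumed to differ by a swap of two adjacent elements. We use this
idea as well. Our contribution is a simple argument for the remaining step.

\begin{maintechnicaltheorem}
  If an $\fotwo$-sentence has a finite model with two linear orders that
  disagree on at most one pair of elements, then it has such a model of at most
  exponential size.
\end{maintechnicaltheorem}

There are three earlier approaches. Zeume and Harwath treat two unrelated
orders. They translate the sentence into a constraint problem and shrink its
solutions by cutting and pasting point sets in the plane. The \class{coNExpTime}
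bound and a matching lower bound first appear in work of Bednarczyk
\cite{Bednarczyk22} and of Bednarczyk and Grange \cite{BednarczykG25}, where the
circular witnessing scheme of Gr\"adel, Kolaitis and Vardi \cite{GradelKV97} is
applied to both orders.\footnote{In \cite{Bednarczyk22} a new witness is chosen
on the correct side for only one of the two orders, and we do not see why the
universal conjunct for the other order is preserved. Nothing below depends on
that argument.} The simplest proof known to us, and the closest to ours, is that
of \cite[Section~4]{BednarczykKS26}. It names the swapped elements by constants
and then invokes the theorem that finite satisfiability of $\fotwo$ with one
linear order is in \class{NExpTime}. That theorem is due to Otto \cite{Otto01};
versions with a successor relation are proved in \cite{ZeumeH16,BednarczykKS26}.

\subsection*{Discussion}

The swap moves the difficulty into the satisfiability theorem, and no proof can
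bypass that theorem. Indeed, a sentence has a finite ordered model with at least
two elements if and only if its conjunction with ``the least element is in
$P$'', for a fresh symbol $P$, is not order-invariant
(cf.~\cite[Section~3]{BednarczykG25}). So what is left to simplify is the
construction of small models.

The constructions cited above pass to a normal form, collect extremal
realizations of every unary type, divide the collected elements or their
witnesses into groups that serve each other in a circle, and redirect the
witnesses of other elements into this core. We need none of these steps. We
choose three elements that look alike, delete the middle one, and let the outer
two take over its role as a witness. For a random choice of three such elements
this is unlikely to cause a conflict, because every element needs only a few
witnesses. Otto's bound for finite satisfiability comes out as the special case
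${<_1}={<_2}$.

Two ingredients are classical. Classifying elements by the subformulas they
satisfy is the idea behind Scott's normal form \cite{Scott62}, and relations are
copied from one pair of elements to another already in \cite{GradelKV97}. Our
counting step is a weak form of Tur\'an's bound on independent sets. We are not
aware of an earlier use of it in place of circular witnessing; the counting
proof of Ma and Tan \cite{MaT19} for unordered structures retains the circular
scheme.

The satisfiability results of \cite{ZeumeH16} for unrelated orders and for
successor relations are not needed here, and we do not reprove them.

\subsection*{Outline}
Section~\ref{section:preliminaries} fixes the notation, and
Section~\ref{section:warm-up} illustrates the idea. The technical result is
proved in Section~\ref{section:swap} and the main result in
Section~\ref{section:invariance}. Section~\ref{section:conclusion} lists two
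questions.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Ordered Structures}

Structures are finite and non-empty, and linear orders are strict. Throughout,
$T$ is a finite relational signature with symbols of arbitrary arity. It does
not contain the symbols $<$, $<_1$ and $<_2$. A structure over
$T\cup\{<_1,<_2\}$ is \emph{almost aligned} if $<_1$ and $<_2$ are linear orders
that disagree on at most one unordered pair of elements.

\subsection{Two-Variable Logic}

Formulas of $\fotwo$ are built from atoms in the variables $x$ and $y$,
including equalities, by Boolean connectives and the quantifiers $\exists x$ and
$\exists y$. We read $\forall$ as $\neg\exists\neg$. For every formula $\psi$,
whatever its free variables, $\frakA\models\psi(a,b)$ means that $\psi$ holds in
$\frakA$ under the assignment $x\mapsto a$, $y\mapsto b$.

A formula $\psi$ is \emph{existential} if it has the form $\exists y\,\xi$ or
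$\exists x\,\xi$. Its truth then depends only on the value $a$ of the other
variable, and we say that $\psi$ \emph{holds at} $a$, or write
$\frakA\models\psi(a)$. A \emph{witness} for $\psi$ at $a$ is an element $b$
with $\frakA\models\xi(a,b)$ or $\frakA\models\xi(b,a)$, respectively.

\section{Warm-Up: One Linear Order and Unary Relations}\label{section:warm-up}

This section only serves as motivation. Consider a model of a sentence $\chi$
with one linear order and otherwise only unary relations. If the model is large,
then it has elements $u<v<w$ that belong to the same unary relations and satisfy
the same existential subformulas of $\chi$. The element $v$ is then superfluous.
An element $a<v$ that uses $v$ as a witness can use $w$ instead, and an element
$b>v$ can use $u$ (see Figure~\ref{figure:deletion}). Arguments of this kind are
standard for words, cf.~\cite{EtessamiVW02}.

\begin{figure}[ht]
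\centering
\begin{tikzpicture}[every node/.style={circle,draw,minimum size=6mm,inner sep=0pt}]
  \node[fill=black!15] (u) at (0,0) {$u$};
  \node (a) at (2,0) {$a$};
  \node[fill=black!15] (v) at (4,0) {$v$};
  \node (b) at (6,0) {$b$};
  \node[fill=black!15] (w) at (8,0) {$w$};
  \draw[->,dashed] (a) -- (v);
  \draw[->,dashed] (b) -- (v);
  \draw[->,thick] (a) to[bend left=30] (w);
  \draw[->,thick] (b) to[bend left=30] (u);
\end{tikzpicture}
\caption{Deleting $v$. Dashed arrows point to old witnesses, solid arrows to new
ones.}\label{figure:deletion}
\end{figure}

If there are binary relations, then we must also copy the relations between $a$
and $v$ to the pair $a,w$. This can do harm only if one of $a$ and $w$ already
uses the other as a witness.

\begin{example}
  Directed cycles of length at least three satisfy
  $\forall x\exists y\,(E(x,y)\wedge\neg E(y,x))$. Delete a vertex $v$ and
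  redirect the edge $a\to v$ to a third vertex $w$. In a triangle this
  overwrites the edge $w\to a$, which $w$ needs. In a long cycle almost every
  choice of $w$ works.
\end{example}

We show next that a harmless choice exists in every large model.

\section{Two Linear Orders and One Swap}\label{section:swap}

Let $\chi$ be an $\fotwo$-sentence over $T\cup\{<_1,<_2\}$ with $q$ occurrences
of quantifiers. Put $k=q+1$ and $m=2^{q+|T|+1}$.

\begin{theorem}\label{theorem:small}
  If $\chi$ has an almost aligned model, then it has one with at most $13k^2m^2$
  elements.
\end{theorem}

The theorem follows by repeated application of the next lemma.

\begin{lemma}\label{lemma:deletion}
  If $\chi$ has an almost aligned model $\frakA$ with $n>13k^2m^2$ elements,
  then it has an almost aligned model $\frakB$ with $n-1$ elements.
\end{lemma}

\begin{proof}
  The \emph{color} of an element $a$ records the following facts about $\frakA$:
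  \begin{enumerate}
    \item[(C1)] which existential subformulas of $\chi$ hold at $a$;
    \item[(C2)] which relations from $T$ contain the tuple $(a,\ldots,a)$;
    \item[(C3)] whether $a$ belongs to a pair on which $<_1$ and $<_2$ disagree.
  \end{enumerate}
  There are at most $m$ colors. Let $W(a)$ consist of $a$ itself and one witness
  for each existential subformula of $\chi$ that holds at $a$. Then
  $|W(a)|\le k$. We call $a$ a \emph{client} of $b$ if $b\in W(a)$, and we say
  that $a$ and $b$ are \emph{tied} if one of them is a client of the other. In
  particular, every element is tied to itself.

  \medskip\noindent\emph{Choosing three elements.}
  Two distinct elements \emph{clash} if a client of one of them is tied to the
  other. Each clashing pair $\{b,c\}$ thus comes from a triple $(a,b,c)$ with
  \[
    b\in W(a)\text{ and }c\in W(a),
    \qquad\text{or}\qquad
    a\in W(c)\text{ and }b\in W(a).
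  \]
  There are at most $k^2n$ triples of either kind, so at most $2k^2n$ pairs
  clash.

  Take a largest color class and let $s$ be its size. Then $s\ge n/m>13k^2m$, so
  $s-1>12k^2m$, and therefore
  \[
    \binom{s}{3}\;=\;\frac{s-1}{6}\,s\,(s-2)\;>\;2k^2ms\,(s-2)\;\ge\;2k^2n\,(s-2).
  \]
  A clashing pair lies in at most $s-2$ three-element subsets of the class.
  Hence there are elements $u<_1v<_1w$ of the same color, no two of which clash.
  At most two elements have the property in (C3), so $u$, $v$ and $w$ do not
  have it. Thus the two orders agree on every comparison that involves one of
  them.

  \medskip\noindent\emph{Deleting the middle one.}
  For each client $a\neq v$ of $v$, let $a'=w$ if $a<_1v$, and let $a'=u$ if
  $v<_1a$. The choice of $u$, $v$ and $w$ guarantees:
  \begin{enumerate}
    \item[(P1)] The element $a'$ has the color of $v$, and in both orders it
      lies strictly on the same side of $a$ as $v$.
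    \item[(P2)] The element $a$ is tied to neither $u$ nor $w$. In particular
      $a\notin\{u,w\}$, so distinct clients $a$ yield distinct sets $\{a,a'\}$.
  \end{enumerate}
  We obtain $\frakB$ from $\frakA$ by deleting $v$ and, for each such $a$,
  copying the $T$-relations between $a$ and $v$ to the pair $a,a'$. That is, a
  tuple whose set of entries is exactly $\{a,a'\}$ belongs to $R^\frakB$, for
  $R\in T$, if and only if replacing $a'$ by $v$ turns it into a tuple of
  $R^\frakA$. By (P2) this is unambiguous. All other tuples and both orders are
  inherited from $\frakA$, so $\frakB$ is almost aligned.

  For a pair of elements of $\frakB$, let $\pi$ give the pair from which it was
  copied:
  \[
    \pi(a,a')=(a,v)\quad\text{and}\quad\pi(a',a)=(v,a)
    \qquad\text{for all clients $a\ne v$ of $v$,}
  \]
  and $\pi$ fixes all other pairs. By (P1), $\pi$ preserves the colors of both
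  components. By (P2), it fixes every pair of tied elements.

  \medskip\noindent\emph{Correctness.}
  We show by induction that, for all subformulas $\psi$ of $\chi$ and all
  elements $b,c$ of $\frakB$,
  \begin{equation}\label{eq:transfer}
    \frakB\models\psi(b,c)\quad\iff\quad\frakA\models\psi(\pi(b,c)).
  \end{equation}
  For $\psi=\chi$ this proves the lemma.

  Let $\psi$ be an atom. If $\pi$ fixes $(b,c)$, then no tuple with all entries
  in $\{b,c\}$ has been changed. Otherwise \eqref{eq:transfer} holds by
  construction for $T$-atoms that contain both variables, by (C2) for the other
  $T$-atoms, and by (P1) for order atoms and equalities. Boolean connectives
  preserve \eqref{eq:transfer}.

  Now let $\psi=\exists y\,\xi$; the case $\exists x\,\xi$ is symmetric. The
  first component of $\pi(b,c)$ has the color of $b$. By (C1) it therefore
  suffices to show that $\frakB\models\psi(b)$ if and only if
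  $\frakA\models\psi(b)$.

  Suppose that $\frakB\models\xi(b,e)$ for some $e$. Then
  $\frakA\models\xi(\pi(b,e))$ by induction. So $\psi$ holds in $\frakA$ at an
  element with the color of $b$, and hence at $b$.

  Conversely, suppose that $\frakA\models\psi(b)$. Then $\frakA\models\xi(b,e)$
  for some $e\in W(b)$. If $e=v$, then $b$ is a client of $v$ and
  $(b,e)=\pi(b,b')$. If $e\ne v$, then $(b,e)=\pi(b,e)$ because $b$ and $e$ are
  tied. By induction, $b'$ or $e$, respectively, is a witness for $\psi$ at $b$
  in $\frakB$.
\end{proof}

\section{Order-Invariance}\label{section:invariance}

A sentence $\varphi$ over $T\cup\{<\}$ is \emph{order-invariant} if it has the
same truth value in $(\frakA,<_1)$ and in $(\frakA,<_2)$, whenever $\frakA$ is a
finite $T$-structure and $<_1,<_2$ are linear orders on its domain.

\begin{theorem}\label{theorem:main}
  An $\fotwo$-sentence $\varphi$ that is not order-invariant has a
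  counterexample with $2^{O(|\varphi|)}$ elements. Order-invariance of
  $\fotwo$-sentences is decidable in \class{coNExpTime}.
\end{theorem}

\begin{proof}
  We may assume that every symbol of $T$ occurs in $\varphi$. Let
  $\chi=\varphi(<_1)\wedge\neg\varphi(<_2)$, where $\varphi(<_i)$ is $\varphi$
  with $<_i$ in place of $<$. Every almost aligned model of $\chi$ is a
  counterexample to the invariance of $\varphi$.

  For the converse we argue as in \cite{BednarczykKS26}. Suppose that $\varphi$
  is true in some structure under one linear order and false under another.
  Transform the first order into the second by swaps of adjacent elements. Some
  swap turns $\varphi$ from true to false, and the orders before and after it
  give an almost aligned model of $\chi$. By Theorem~\ref{theorem:small} there
  is then such a model with $n\le 2^{O(|\varphi|)}$ elements.

  To recognize non-invariance, an algorithm guesses this model. Only tuples with
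  at most two distinct entries affect the truth of $\chi$, and for each symbol
  there are at most $2^{|\varphi|}n^2$ of them. The algorithm checks that the
  structure is almost aligned and evaluates the subformulas of $\chi$ bottom-up
  on all $n^2$ pairs. This takes time $2^{O(|\varphi|)}$.
\end{proof}

Trying all guesses decides the problem in deterministic doubly exponential time.
So the \class{2-NExpTime} bound of \cite{ZeumeH16} follows, both for invariance
and for non-invariance. The bound of Theorem~\ref{theorem:main} is optimal,
since the problem is \class{coNExpTime}-hard \cite[Theorem~3.2]{BednarczykG25}.

\section{Conclusion and Future Work}\label{section:conclusion}

One swap and the deletion of one element at a time suffice to decide
order-invariance of $\fotwo$ with optimal complexity. We leave two questions
about the method.

\begin{enumerate}
  \item Invariance remains in \class{coNExpTime} if sentences may also use the
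    successor relation of the order \cite{BednarczykKS26}. There a deletion makes
    two elements adjacent that were not adjacent before. Is there an equally
    short proof that deletes an interval?
  \item In which other small model proofs for two-variable logics can circular
    witnessing be replaced by a count of clashing pairs?
\end{enumerate}

\end{document}
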